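\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}
\usepackage{cleveref}

\declaretheorem{theorem}
\declaretheorem{proposition}
\declaretheorem{lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Enum}{\textsc{Enumerate}}
\newcommand{\Plan}{\textsc{Plan}}
\newcommand{\Clear}{\textsc{Clear}}

\title{Enumerating All Perfect Matchings of a General Graph\\ in Constant Amortised Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

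\begin{document}
\maketitle

\begin{abstract}
We study how quickly one can list the $N$ perfect matchings of a graph with $n$ vertices and $m$ edges. For bipartite graphs, the time per matching went from $\Oh(m)$ (Itai, Rodeh and Tanimoto [JACM 1978]) to $\Oh(\log n)$ (Uno [ISAAC 2001]), and recently to a constant (Fink [arXiv 2025]). Consecutive matchings may have to differ in many edges, so Fink keeps the current matching in an implicit form that can be read in $\Oh(n)$ time.

For general graphs, the uniqueness test of Gabow, Kaplan and Tarjan [J.~Algorithms 2001] gives $\Oh(m)$ time per matching, and Fink asked whether constant amortised time is possible.

We show that it is. Our Las Vegas algorithm lists the perfect matchings of any graph in $\Oh(N)+n^{\Oh(1)}$ expected time and polynomial space. It rests on a structural theorem for graphs with polynomially many perfect matchings: after standard reductions, one can delete edges that few of the matchings use so that some edge lies in a nonzero but only $\Oh(1/m)$ fraction of them.
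\end{abstract}

\section{Introduction}

An enumeration algorithm visits every solution of a combinatorial problem exactly once. There are usually exponentially many solutions, so the relevant cost is the time per solution. The best one can ask for is constant amortised time, that is, $\Oh(N)$ time for $N$ solutions on top of a term polynomial in the input size. Such algorithms are known for many classical objects, including arbitrary matchings~\cite{Uno15} and directed spanning trees~\cite{GK26}.

This paper is about perfect matchings. The bipartite case has a long history. Itai, Rodeh and Tanimoto~\cite{IRT78}, and also Fukuda and Matsui~\cite{FM94}, obtained $\Oh(m)$ time per matching. Uno reduced this to $\Oh(n)$~\cite{Uno97} and then to $\Oh(\log n)$~\cite{Uno01}. Finally, Fink~\cite{Fink25} reached $\Oh(N+n^2+m^{1+o(1)})$ total time.

Such a bound cannot be met by printing the differences between consecutive solutions. A union of $\sqrt n$ disjoint even cycles of length $\sqrt n$ has $2^{\sqrt n}$ perfect matchings, and any two of them differ in at least $\sqrt n$ edges. Fink therefore maintains a pointer structure from which the current matching can be read in $\Oh(n)$ time. We give the same guarantee.

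Much less is known for general graphs. Gabow, Kaplan and Tarjan~\cite{GKT01} test in linear time whether a given perfect matching is unique, which yields $\Oh(m)$ time per matching. This is the best published bound that we know of. Fink~\cite{Fink25} poses constant amortised time for general graphs as an open problem.

\paragraph{Overview of the previous algorithms.}
The basic method is to find two perfect matchings, take an edge on which they differ, and recurse on the matchings with and without this edge. Uno~\cite{Uno01} speeds it up by trimming: edges that lie in no perfect matching are removed, and long paths are shortened. Fink~\cite{Fink25} also contracts all vertices of degree two and merges parallel edges, recording these changes in a circuit. He then chooses the split so that a lower bound on the number of solutions grows by $\Omega(m)$, which pays for the linear time spent in the call. Both the trimming and the choice of the split rely on the strongly connected components of a digraph obtained by orienting the edges between the two sides. A general graph has no such orientation.

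\paragraph{Our result.}
We answer Fink's question for perfect matchings.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is a Las Vegas algorithm that reports each of the $N$ perfect matchings of an arbitrary simple graph on $n$ vertices exactly once, in $\Oh(N)+n^{\Oh(1)}$ expected time and $n^{\Oh(1)}$ space.
\end{restatable}

The output is always correct, and only the running time is random. If the edges have word-sized integer weights, the weight of every matching can be printed within the same bound. The constant factor and the degree of the polynomial are very large, and we make no attempt to optimise them. We do not obtain a deterministic algorithm or constant worst-case delay.

\paragraph{Overview of the new algorithm.}
After removing useless edges and contracting vertices of degree two, we distinguish between graphs with more and with fewer than $m^{C}$ perfect matchings, for a large constant $C$. In the former case we branch on any edge. The work is $\Oh(1/m^2)$ per solution, which sums to a constant along the recursion. Gawrychowski and Knapik~\cite{GK26} use this split and this charging for directed spanning trees.

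The remaining graphs, called thin, require two new ingredients. The first is algorithmic. If some edge, the \emph{pivot}, lies in exactly $Z\geq1$ perfect matchings, then we can list all perfect matchings in $\Oh(mZ+N)$ time. For $Z=1$ this is done by a form of Gaussian elimination along the blossoms of the graph.

The second ingredient is structural. In a thin graph, we can set aside a polynomially small fraction of the matchings so that the rest has a pivot with $Z=\Oh(N/m)$. To prove this, we cut the graph into path-like pieces, which splits every matching into \emph{clusters}. We show that a typical matching has only $\Oh(1)$ clusters containing a rarely used edge. Otherwise, reweighting the clusters would give a point of the perfect matching polytope whose existence implies too many matchings. On the other hand, there are $\Omega(m)$ different clusters of this kind. One of them is therefore unlikely, and we isolate it by deleting edges.

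\paragraph{Computational model.}
We use the Word RAM with $\Theta(\log n)$-bit words and a source of random integers. The number $N$ is never stored.

\section{Preliminaries}

\paragraph{Graphs.}
The graphs arising in the algorithm may have parallel edges, but no loops. We write $m(G)$ for the number of edges of $G=(V,E)$, and $N(G)$ for its number of perfect matchings. An edge is \emph{allowed} if it lies in some perfect matching. To \emph{force} an edge is to delete all other edges that share an end with it. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. For a perfect matching $M$, let $M(v)$ be its edge at $v$. For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one end in $S$. For $y\in\mathbb R^E$, we write $y(F)=\sum_{f\in F}y_f$.

\paragraph{Reporting matchings.}
A \emph{rope} is an immutable binary tree with edges at its leaves, so two ropes can be joined in constant time. Every intermediate graph $H$ has a rope of fixed input edges, and every edge of $H$ has a nonempty rope of input edges. A perfect matching $M$ of $H$ stands for the disjoint union of the fixed rope and the ropes of its edges.

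To report $M$, we provide pointers to $H$, to an array holding some perfect matching $M_0$ of $H$, and to a rope holding $M\setminus M_0$. The edges of $M\cap M_0$ are the edges of $M_0$ that touch no edge of this rope. Hence the corresponding matching of the input graph can be read in $\Oh(n)$ time. For weights $w$, the difference $w(M)-w(M_0)$ is the sum of $w(uv)-\frac12w(M_0(u))-\frac12w(M_0(v))$ over $uv\in M\setminus M_0$, and such sums can be kept in the ropes.

\paragraph{Known results.}
Besides a polynomial-time algorithm for finding a perfect matching, we use the following.

\begin{proposition}[\cite{Edmonds65}]\label{prop:polytope}
A vector $y\in\mathbb R^E$ is a convex combination of perfect matchings if and only if $y\geq0$, $y(\delta(v))=1$ for every vertex $v$, and $y(\delta(S))\geq1$ for every $S\subseteq V$ of odd size.
\end{proposition}

\begin{proposition}[\cite{GKT01}]\label{prop:second}
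Given a perfect matching, one can find another one, or decide that there is none, in linear time.
\end{proposition}

\begin{proposition}[\cite{EKKKN11}]\label{prop:cubic}
A bridgeless cubic graph on $t$ vertices, possibly with parallel edges, has at least $2^{t/3656}$ perfect matchings.
\end{proposition}

\begin{proposition}[{\cite[Section~5.4]{LP86}, \cite{Szigeti98}}]\label{prop:ears}
Let $F$ be a connected graph in which every edge is allowed, and add new edges between its vertices. If some perfect matching uses a new edge, then some perfect matching uses exactly one or exactly two new edges.
\end{proposition}

(A new edge parallel to an edge of $F$ can be used on its own, so parallel edges cause no difficulty here.)

\begin{proposition}[\cite{KT17}]\label{prop:energy}
For $A\subseteq\{0,1\}^m$, the equation $a_1+a_2=a_3+a_4$ over the integers has at most $|A|^{\log_26}$ solutions in $A^4$.
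\end{proposition}

\section{Tools and Algorithm Overview}

\paragraph{Reducing.}
A graph is \emph{reduced} if all its edges are allowed, and every component either has minimum degree at least three or consists of two parallel edges.

\begin{lemma}\label{lem:reduce}
A graph with $m$ edges and at least one perfect matching can be replaced, in $m^{\Oh(1)}$ time, by a reduced graph with at most $m$ edges that represents the same matchings of the input graph.
\end{lemma}

\begin{proof}
Delete the edges that are not allowed, and then apply two rules exhaustively. A component with a single edge is deleted, and its rope joins the fixed rope. If a vertex $v$ has exactly two edges $vu$ and $vw$ with $u\neq w$, we delete $v$ and identify $u$ with $w$. The edges at $u$ receive the rope of $vw$, and the edges at $w$ receive the rope of $vu$. No loop appears, as an edge $uw$ would not be allowed. Both rules give bijections between perfect matchings. Finally, if both edges of a vertex of degree two lead to $u$, then $u$ has no other allowed edge.
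\end{proof}

\paragraph{Counting and sampling.}
We need to sample from a graph in much less time than it takes to enumerate it. The recently announced approximation scheme for counting perfect matchings~\cite{OpenAI26,LM26} would do, but a determinant estimator in the style of~\cite{GG81,KKLLL93} is already enough.

\begin{lemma}\label{lem:sample}
Given a graph $G$ with at most $m$ edges and $N(G)\geq1$, and integers $B,k$, we can compute a number $\tilde N$ and a random perfect matching in $B^{0.6}(mk)^{\Oh(1)}$ time. If $N(G)\leq B$, then $|\tilde N-N(G)|\leq N(G)/(10m)$ with probability at least $1-2^{-k}$, and each perfect matching is returned with probability at least $1/(2N(G))$.
\end{lemma}

\begin{proof}
Give every edge $f$ an independent uniform value $\zeta_f\in\{\pm1,\pm i\}$. Form the skew-symmetric matrix whose entry $(u,v)$, for $u<v$, is the sum of the values of the edges $uv$. Its Pfaffian is $\sum_M\pm\prod_{f\in M}\zeta_f$. Let $Y$ be the absolute value of its determinant, which is the squared absolute value of the Pfaffian. Then $\Ex Y=N(G)$. In $\Ex Y^2$, only the quadruples of matchings whose incidence vectors satisfy $M_1+M_2=M_3+M_4$ contribute. By \Cref{prop:energy}, $\Ex Y^2/(\Ex Y)^2\leq N(G)^{0.585}$. So the median of $\Oh(k)$ averages, each over $\Oh(m^2B^{0.585})$ copies of $Y$, is a suitable $\tilde N$.

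To sample, we follow~\cite{JVV86}. Take an unmatched vertex, estimate the number of completions for each allowed edge at it, choose an edge proportionally, and repeat. There are at most $m$ steps. With the failure probabilities made negligible, each matching is returned with probability at least $0.9\left(\frac{10m-1}{10m+1}\right)^m/N(G)\geq1/(2N(G))$.
\end{proof}

\paragraph{Algorithm overview.}
Apart from graphs of constant size, all matchings are reported by the following lemma, which is proved in \Cref{sec:pivot}.

\begin{restatable}{lemma}{pivotlem}\label{lem:pivot}
Suppose that we are given a graph $G$ with $m$ edges, a perfect matching, and an edge $e$ of this matching. If $e$ lies in exactly $Z$ perfect matchings, then all perfect matchings of $G$ can be reported in $\Oh(mZ+N(G))$ time.
\end{restatable}

A graph $G$ is \emph{$\gamma$-thin} if it is reduced and $N(G)\leq m(G)^\gamma$. The next lemma, proved in \Cref{sec:thin,sec:clusters,sec:find}, supplies good pivots in thin graphs. It holds for every distribution, so we can apply it to a sample.

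\begin{restatable}{lemma}{thinlem}\label{lem:thin}
For every $\gamma$ there are constants $K$ and $m_0$ with the following property. Let $G$ be a $\gamma$-thin graph with $m\geq m_0$ edges, and let $M$ be drawn from any distribution $\mu$ on its perfect matchings. Then there are a set of edges $D$ and an edge $e$ allowed in $G-D$ such that
\[
\Pr[M\cap D\neq\emptyset]\leq m^{-1/4000}\qquad\text{and}\qquad\Pr[e\in M\text{ and }M\cap D=\emptyset]\leq K/m.
\]
If $\mu$ is uniform on a given list of matchings, then $D$ and $e$ can be found in time polynomial in $m$ and the length of the list. The degree of this polynomial does not depend on $\gamma$.
\end{restatable}

For a thin graph $G$, we enumerate $G-D$ with the pivot $e$. The other matchings are split according to the first edge of $D$ that they use, and we repeat on the resulting graphs. After a constant number of rounds, so few matchings are left that any pivot is good enough. The exponent $1/4000$ does not depend on $\gamma$, so the number of rounds can be fixed before the threshold for thinness.

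\section{Algorithm Details}\label{sec:details}

Let $R=27000$. We first fix a sufficiently large constant $C$, and then a sufficiently large constant $m_1$. For a reduced graph $G$ with $m>m_1$ edges, let $B=m^{C+10}$.

The procedure $\Plan(G)$ starts with a list containing only $G$ and runs $R$ rounds. In a round, every graph $H$ on the list is reduced and then handled as follows, where $m'=m(H)$.
\begin{enumerate}
\item If $m'<\sqrt m$, then $H$ is set aside as \emph{small}.
\item Otherwise, we draw $(m')^4$ independent matchings of $H$ using \Cref{lem:sample} with the bound $B$. We apply \Cref{lem:thin} to this sample, with $\gamma=2(C+10)$, and obtain $D=\{f_1,\ldots,f_d\}$ and $e$. The graph $H-D$ is set aside as \emph{pivoted}, with the pivot $e$. For every $i$, we take $H-\{f_1,\ldots,f_{i-1}\}$ and force $f_i$. If the result has a perfect matching, it goes on the list for the next round.
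\end{enumerate}
The graphs left after the last round also become pivoted, each with an arbitrary allowed edge as its pivot. Whatever the random choices were, the small and the pivoted graphs partition the perfect matchings of $G$, and there are at most $2m^R$ of them.

\begin{lemma}\label{lem:plan}
Suppose that $N(G)\leq B$. Then $\Plan(G)$ takes $\Oh(m^{0.7C})$ time. With probability $1-2^{-\Omega(m)}$, \Cref{lem:pivot} enumerates all pivoted graphs in $\Oh(N_p+N(G)/m^2)$ time, where $N_p$ is their total number of perfect matchings.
\end{lemma}

\begin{proof}
The time is $m^{R+\Oh(1)}B^{0.6}$, where the $\Oh(1)$ does not depend on $C$. This is $\Oh(m^{0.7C})$ for large $C$.

Every graph $H$ handled in step~2 is $\gamma$-thin, because $N(H)\leq B\leq(m')^\gamma$. Over all choices of $D$ and $e$, there are at most $2^{m'}(m'+1)$ events of the two kinds appearing in \Cref{lem:thin}. By Hoeffding's inequality, with probability $1-2^{-\Omega(m)}$ the frequency of each of them in the sample is within $1/m'$ of its probability under the sampler. Assume that this holds for every $H$.

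The uniform probability of an event is at most twice its probability under the sampler. So at most a $2((m')^{-1/4000}+1/m')\leq m^{-1/9000}$ fraction of the matchings of $H$ meet $D$. Moreover, $e$ lies in at most $2(K+1)N(H)/m'$ matchings of $H-D$. Thus $H-D$ is enumerated in $\Oh(N(H))=\Oh(N(H-D))$ time. The graphs left after $R$ rounds have at most $N(G)/m^3$ matchings in total, and each of these costs $\Oh(m)$.
\end{proof}

\Cref{lem:sample} promises nothing when $N(G)>B$. The main procedure therefore tries out a plan under a time limit before it reports anything.

\begin{algorithm}[H]
\caption{$\Enum(G)$}
Reduce $G$, and let $m=m(G)$\;
\lIf{$m\leq m_1$}{report the matchings of $G$ by brute force and \Return}
Compute $\tilde N$ by \Cref{lem:sample}, with $B=m^{C+10}$ and $k=m$\;
\If{$\tilde N\leq m^C$}{
 For at most $m^{C+3}$ steps, run $\Plan(G)$ and enumerate the pivoted graphs without reporting\;
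 \If{this was completed}{
  Enumerate the same pivoted graphs again, now reporting\;
  Call $\Enum(H)$ for every small graph $H$, and \Return\;
 }
}
Pick any edge $f$, and call $\Enum$ on $G-f$ and on $G$ with $f$ forced\;
\end{algorithm}

\begin{proof}[Proof of \Cref{thm:main}]
If the input graph has a perfect matching, we call $\Enum$ on it. Every step partitions the solutions, so each is reported exactly once. Every recursive call receives a graph that has a perfect matching and, once reduced, has fewer than $m$ edges. The depth of the recursion, and hence the space, is polynomial.

We charge the first line of each call to its caller. Let $\kappa_m=\kappa\,(2-\frac1{m+1})$ for a large constant $\kappa$. We prove by induction on $m$ that the expected time for a reduced graph with $m$ edges and $N$ matchings is at most $\kappa_mN+m^{0.8C}$. This is clear for $m\leq m_1$.

Let $N_p$ now denote the expected number of matchings reported by the call itself. The expected work outside the recursive calls is
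\[
\Oh(N_p+N/m^2+m^{0.7C}).
\]
Indeed, this work is always $\Oh(m^{C+3})$, which is $\Oh(N/m^2)$ if $N>B$. If $N\leq B$, then with probability $1-2^{-\Omega(m)}$ the estimate $\tilde N$ is accurate and the conclusion of \Cref{lem:plan} holds. In this event, a plan is tried only if $N\leq2m^C$, and then it is completed within the time limit. The complementary event contributes $o(1)$.

By induction, the recursive calls cost at most $\kappa_{m-1}(N-N_p)$ plus their additive terms. These terms sum to at most $2m^{R+0.4C}$ for the small graphs, and to at most $2m^{0.8C}$ for the last line. If $N\geq m^C/2$, the latter is $\Oh(N/m^2)$. Otherwise, the last line is reached with probability only $2^{-\Omega(m)}$. The total is therefore
\[
\kappa_{m-1}(N-N_p)+\Oh(N_p+N/m^2)+\Oh(m^{0.7C}+m^{R+0.4C}).
\]
Since $\kappa_m-\kappa_{m-1}=\kappa/(m(m+1))$, this is at most $\kappa_mN+m^{0.8C}$.
\end{proof}

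\section{Enumerating with a Pivot}\label{sec:pivot}

Here we prove the first of the two deferred lemmas.

\pivotlem*

Let $e=rs$. We apply \Cref{prop:second} to $G-r-s$. If there are two perfect matchings containing $e$, we take an edge that lies in only one of them, and recurse once with this edge deleted and once with it forced. In $\Oh(mZ)$ time, this partitions the perfect matchings of $G$ among $Z$ subgraphs, in each of which $e$ lies in exactly one perfect matching. So we may assume that $Z=1$. Let $M_0$ be the perfect matching containing $e$. Then $H=G-r-s$ has a unique perfect matching.

\paragraph{Blocks.}
A \emph{block} $(x,Y)$ consists of a set $Y$ inducing a factor-critical subgraph of $H$ and a vertex $x\notin Y$, such that $M_0$ matches $x$ to a vertex $y\in Y$ and matches $Y-y$ within itself. A \emph{block sequence} of $H$ is a partition of its vertices into blocks $(x_1,Y_1),\ldots,(x_k,Y_k)$ such that every edge of $H$ outside $M_0$ that leaves $Y_i$ ends at some $x_j$ with $j<i$. A \emph{block tree} consists of a block sequence of $H$ and, recursively, block trees of all graphs $H[Y_i-y_i]$. This is essentially Babenko's decomposition into acyclic barriers~\cite{Babenko06}, which builds on~\cite{GKT01}. We include a proof for the form that we need.

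\begin{lemma}\label{lem:blocks}
A block tree of $H$ can be found in $\Oh(m)$ time.
\end{lemma}

\begin{proof}
We run a depth-first search, restarting it until all vertices are discovered. A call on an undiscovered vertex $x$ discovers $x$ and its partner $y$. It creates the block $(x,Y)$ with $Y=\{y\}$, as a child of the caller's block. Then every vertex $v\in Y$ that has not yet done so scans its edges $vw\notin M_0$.
\begin{itemize}
\item If $w$ is undiscovered, we make a call on $w$.
\item If $w\in Y'$ for a block $(x',Y')$ that is finished and not yet absorbed, we \emph{absorb} all blocks on the tree path from $(x',Y')$ up to, but excluding, the current block. Their vertices join $Y$, and their remaining children become children of the current block.
\end{itemize}
In the second case, $(x',Y')$ is indeed a descendant of the current block. Otherwise it would have finished before the current call began, and $w$ would have discovered $v$ by then. With the sets of the blocks contracted, the path and the edge $vw$ form an odd cycle. Hence $Y$ stays factor-critical.

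We claim that once both ends of an edge have scanned it, they lie in the same set. Suppose that $v$ scans $vw$ after $w$ did. The claim is clear if the set containing $w$ is finished or is the current one. Otherwise it belongs to a proper ancestor, and $w$ began its scan before the current call. Then $v$ was discovered before the current call or is its vertex $x$, which contradicts $v\in Y$.

Call two blocks siblings if they are absorbed by the same block, or if neither is ever absorbed. By the claim, no edge joins the sets of two siblings. Among siblings, draw an arc from $(x',Y')$ to $(x,Y)$ if an edge outside $M_0$ joins $x'$ to $Y$. A directed cycle or a loop would give a second perfect matching of $H$, because the sets are factor-critical. So topological orders give the required block sequences.

The sets are unions of edges of $M_0$ along a tree that grows by adding leaves. The structure of Gabow and Tarjan~\cite{GT85} maintains them in linear time. All arcs are found in one traversal of the nested blocks, keeping the current ancestors in an array indexed by depth.
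\end{proof}

\paragraph{Elimination.}
We report $M_0$ and delete $e$. Assume that some perfect matching remains. Each edge $f\notin M_0$ is labelled with a variable $X_f$, and each edge of $M_0$ with $1$. The \emph{value} of a labelled graph is the sum, over its perfect matchings, of the product of their labels. Initially it equals $\sum_{M\neq M_0}\prod_{f\in M\setminus M_0}X_f$. As in~\cite{Fink25}, we shrink the graph while preserving its value, and new labels are gates of a circuit.

\begin{lemma}\label{lem:circuit}
In $\Oh(m+N(G))$ time we can build a circuit for this value whose inputs are variables and whose gates are binary sums and products.
\end{lemma}

\begin{proof}
We describe a procedure $\Clear(W,A,\cB)$. When it is called, the vertex set of the current graph consists of $W$ and the vertices of the block sequence $\cB$. The edges among the latter vertices are still those of $H$. Every edge from a block to $W$ ends in the set $A\subseteq W$ of \emph{active} vertices. Moreover,
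\begin{equation}\label{eq:two}
\text{for $U\subseteq A$, the graph on $W\setminus U$ has a perfect matching if $|U|=2$, and has none if $|U|>2$.}
\end{equation}
The procedure removes all blocks of $\cB$, and changes the graph on $W$ only by adding edges inside $A$. Adding such edges preserves~\eqref{eq:two}. Also, \eqref{eq:two} implies that every edge inside $A$ is allowed in the current graph. We start with $W=A=\{r,s\}$, and at the end we sum the labels of the edges $rs$.

If $\cB$ is empty, there is nothing to do. Otherwise let $(x,Y)$ be its first block, $y$ the partner of $x$, $\cB'$ the remaining blocks, and $\cB_Y$ the block sequence of $Y-y$. Apart from $xy$, all edges leaving the odd set $Y$ end in $A$.
\begin{enumerate}
\item \emph{$Y$ has no neighbour in $A$.} Every perfect matching agrees with $M_0$ on the block. Delete the block and call $\Clear(W,A,\cB')$.
\item \emph{$Y$ has exactly one neighbour $b\in A$.} By parity, every perfect matching has exactly one edge leaving $Y$. Let $\Pi$ be a placeholder for the value of the graph on $Y+b$. Delete $Y$, multiply the labels of the remaining edges at $x$ by $\Pi$, identify $x$ with $b$, and discard loops. Call $\Clear(W,A,\cB')$.
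\item \emph{$Y$ has at least two neighbours in $A$.} Call $\Clear(W\cup Y+x,A+x,\cB')$. Then merge parallel edges between $x$ and $A$ by summing their labels. Let $p$ be the number of edges between $x$ and $A$ that remain.
\begin{enumerate}
\item If $p=0$, delete $x$ and $y$, and call $\Clear(W,A,\cB_Y)$.
\item If $p=1$, let $xb$ be the edge. Delete $x$, multiply the labels of the remaining edges at $y$ by the label of $xb$, identify $y$ with $b$, and discard loops. Call $\Clear(W,A,\cB_Y)$.
\item If $p\geq2$, call $\Clear(W+x+y,A+y,\cB_Y)$. Merge parallel edges between $y$ and $A$, leaving $q$ edges. Then \emph{eliminate} $x$ and $y$: for all edges $xb$ and $yc$ with distinct $b,c\in A$, add an edge $bc$ labelled with the product of their labels, and finally delete $x$ and $y$.
\end{enumerate}
\end{enumerate}
Afterwards we traverse the circuit from its output. On reaching a placeholder $\Pi$, we compute it by running $\Clear(\{b,y\},\{b,y\},\cB_Y)$ on the graph on $Y+b$, and continue the traversal. Placeholders that are not reached are never computed.

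\emph{Correctness.} Two of the calls enlarge $W$. Each adds a factor-critical set $J$ with at least two neighbours in $A$, and one active vertex $z$. Here $(J,z)$ is $(Y,x)$ or $(\{x\},y)$. We check~\eqref{eq:two} for the enlarged sets. If $|U|=2$ and $z\notin U$, use $M_0$ on $J+z$. If $U=\{z,b\}$, match a vertex of $J$ to some $c\in A-b$, and the rest of $J$ within itself. If $|U|>2$, a perfect matching would leave more than two vertices of $A$ uncovered by the edges inside the old $W$. This is because $z\in U$ forces the odd set $J$ to send an edge to $A$.

The deletions, identifications and merges clearly preserve the value. After an elimination, no perfect matching uses two new edges, by~\eqref{eq:two}. Those using no new edge correspond to the old matchings containing $xy$, and those using one correspond to the other old matchings. So the value is preserved here too.

We also need that $q\geq2$ in case~3(c). Suppose that all edges from $y$ to $A$ end at a single vertex $b$, and imagine adding an edge $xb$ with a fresh variable just before the call on $\cB_Y$. This affects neither the execution nor the correctness of that call. The new edge is allowed before the call, by~\eqref{eq:two} for $A+x$, and hence also after it. But a matching containing it cannot cover $y$ after the call, a contradiction.

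\emph{Number of gates.} A sum gate is created as the label of an edge with two active ends, which is allowed. In every operation, the label of an allowed edge either stays on an allowed edge or feeds into the label of one, possibly through a placeholder. So every sum gate that we create is reachable from the output. Replace the sum gates one by one, from the bottom up, by one of their two inputs. Each replacement loses at least one monomial of the output. Hence there are fewer than $N(G)$ sum gates.

A vertex is identified with another only before it becomes active, so only original edges are moved, at most once for each end. This creates $\Oh(m)$ product gates. Let $P$ be the number of edges created by eliminations. Each of them eventually disappears in a merge, in case~3(b), or in an elimination, or else it is the last edge of its graph. Therefore $P\leq N(G)+\Oh(m)+\sum(p+q)$, where the sum is over all eliminations. As $p,q\geq2$, an elimination creates at least $pq-\min(p,q)\geq\frac32(p+q)-5$ edges. Thus $\sum(p+q)\leq\frac23P+\Oh(m)$, and so $P=\Oh(m+N(G))$.

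\emph{Implementation.} We scan the original edges of a vertex once, when it is activated or identified with an active vertex. An edge enters the lists of its ends only when both ends are active. Thus a deleted set $Y$ is not touched, and parallel edges are merged by bucketing in linear time.

To choose among the three cases, every block records up to two active neighbours of its set. Suppose that an edge $bw$ acquires the active end $b$. We walk upwards through the blocks whose sets contain $w$ and that $\Clear$ has not yet taken, recording $b$. We stop at the first block that already records $b$ or two vertices, since then so do its untaken ancestors. Each record changes at most twice, so these walks take $\Oh(m)$ time in total.
\end{proof}

\paragraph{Traversing the circuit.}
It remains to list the monomials in constant amortised time. Fink~\cite{Fink25} does this for his circuits, and with ropes there is a short argument. From the bottom up, we rewrite every gate as a pair $(F,g)$ of a rope $F$ and an optional \emph{choice node} $g$. A variable $X_f$ becomes the rope $\{f\}$ with no choice node. A sum becomes the empty rope with a new sum node whose children are the two pairs. In a product we join the two ropes. If both factors have choice nodes, we combine them under a new product node, and otherwise we keep the one that exists, if any.

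We now keep a rope and a persistent stack of choice nodes, both initialised from the output pair. If the stack is empty, we report the rope. Otherwise we pop a node. For a product node we push both children. For a sum node we branch over its two pairs $(F,g)$, joining $F$ to the rope and pushing $g$.

Let a choice node have $c\geq2$ monomials, and let its full expansion take $t$ pops. A missing node has $c=1$ and $t=0$. A sum node has $c=c_1+c_2$ and $t=1+t_1+t_2$. A product node has $c=c_1c_2$ and $t=1+t_1+c_1t_2$. By induction, $t\leq2c-3$ for every choice node. This proves \Cref{lem:pivot}.

\section{Decomposition of Thin Graphs}\label{sec:thin}

The rest of the paper is devoted to \Cref{lem:thin}. Fix a $\gamma$-thin graph $G=(V,E)$ with $m$ edges and $N$ perfect matchings, and a distribution $\mu$. Let $x_f=\Pr[f\in M]$ for $M$ drawn from $\mu$, and put
\[
a=m^{1/2000}.
\]
We assume that $m$ is large in terms of $\gamma$. Hidden constants may depend on $\gamma$, and $\tO$ hides powers of $\log m$. In this section we partition the vertices into pieces and select the candidates for the pivot.

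The first lemma uses the known fact that a union of three perfect matchings is essentially a cubic graph, see e.g.~\cite{KLLS26}.

\begin{lemma}\label{lem:three}
Any three perfect matchings of $G$ use pairwise distinct edges at only $\Oh(\log m)$ vertices. Any union of perfect matchings has $\Oh(\log m)$ components with more than one edge.
\end{lemma}

\begin{proof}
Let the three matchings use distinct edges at $t$ vertices. Leave such a vertex along the edge of the $i$-th matching. In the union, we then alternate between edges of only the $i$-th matching and edges shared by the other two. After an odd number of steps we reach another of the $t$ vertices. Replacing these paths by edges gives a $3$-edge-coloured, and thus bridgeless, cubic graph. Its perfect matchings extend to distinct perfect matchings of $G$, so $t\leq3656\log_2N$ by \Cref{prop:cubic}. For the second claim, $k$ such components give at least $2^k$ perfect matchings.
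\end{proof}

For every $b\geq1$, there are $\Oh(b\log m)$ perfect matchings such that every edge with $x_f>1/b$ lies in one of them, and every edge with $x_f<1-1/b$ is missed by one of them. Indeed, a matching drawn from $\mu$ meets each of these at most $2m$ requirements with probability more than $1/b$, so we can choose greedily. We do this for $b=a$, $a^8$ and $a^{400}$, each time keeping the earlier matchings, and call the three unions $U_1\subseteq U_2\subseteq U_3$.

The isolated edges of $U_1$ are called \emph{heavy}, and they have $x_f\geq1-1/a$. The isolated edges of $U_2$ have $x_f\geq1-a^{-8}$. The edges outside $U_3$ are called \emph{rare}, and they have $x_f\leq a^{-400}$.

\begin{lemma}\label{lem:segments}
Let $U$ be a union of $\tO(b)$ perfect matchings, and call a vertex \emph{busy} if it is not on an isolated edge of $U$.
\begin{enumerate}
\item The degrees in $U$ that are at least three sum to $\tO(b^3)$.
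\item Every perfect matching uses an edge outside $U$ at only $\tO(b^2)$ busy vertices.
\item After removing $\tO(b^5)$ busy vertices from $U$, the remaining busy vertices form $\tO(b^5)$ paths, called \emph{segments}. Their vertices have degree two in $U$, and the edges outside $U$ incident to any one segment have total $x$-value at most $b^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a vertex of degree $d\geq3$, at least $\binom d3\geq d/3$ triples of the matchings use distinct edges. At a busy vertex, some two of the matchings differ. So the first two claims follow from \Cref{lem:three}.

Remove the vertices of degree at least three, and one vertex from every component that is a cycle. This leaves $\tO(b^3)$ paths of busy vertices. Give each vertex $v$ on them the weight $x(\delta(v)\setminus U)$. By the second claim, the total weight is $\tO(b^2)$. Walk along each path, and remove the current vertex whenever the weight accumulated since the last removal exceeds $b^{-3}$. This removes $\tO(b^5)$ further vertices.
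\end{proof}

\paragraph{Pieces.}
Apply \Cref{lem:segments} to $U_1$ with $b=a$, and to $U_2$ with $b=a^8$. Let $T$ be the set of vertices removed from $U_1$, so $|T|\leq a^6$. We partition $V\setminus T$ into \emph{pieces} of three kinds.
\begin{itemize}
\item Every segment of $U_1$ is a piece. From now on, ``segment'' alone refers to these.
\item If a segment of $U_2$ contains heavy edges, then their ends form a piece called a \emph{run}.
\item The two ends of any other heavy edge form a \emph{pair}. A pair is \emph{quiet} if its edge is isolated in $U_2$.
\end{itemize}
If a vertex on a segment of $U_2$ is busy in $U_1$, then both its edges lie in $U_1$, and so its neighbours are busy in $U_1$ too. It follows that a run is a path of $U_2$ on which heavy and other edges alternate. A pair that is not quiet contains a vertex removed from $U_2$. Hence at most $a^{41}$ pieces are not quiet pairs.

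An edge incident to a segment is \emph{stray} for it if it is not in $U_1$. An edge incident to a run is \emph{stray} for it if it is not in $U_2$.

\paragraph{Clusters.}
Given a perfect matching $M$, link two pieces if an edge of $M$ joins them. For every connected group of pieces, the edges of $M$ incident to the group form a \emph{cluster} of $M$. Every edge of $M$ inside $T$ is a cluster by itself. Thus the clusters partition $M$. We write $\pi\in c$ if the cluster $c$ covers the piece $\pi$, and $\partial c$ for the set of vertices of $T$ that $c$ covers. A cluster is \emph{rare} if it contains a rare edge.

Every piece $\pi$ has a \emph{default} cluster $\beta_\pi\subseteq U_1$ that covers no other piece. For a pair or a run, it consists of the heavy edges. A matching that uses the first heavy edge of a run and no stray edge uses all of them, so this cluster occurs with probability $1-o(1)$. A segment can be covered without stray edges in at most two ways, and $\beta_\pi$ is the likelier one. So every default occurs with probability at least $\frac12-o(1)$.

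\paragraph{Candidates.}
The next lemma is the only place where we use that $G$ is reduced.

\begin{lemma}\label{lem:candidates}
For some $L\geq m/7$, there are perfect matchings $M_0,\ldots,M_L$ and rare edges $e_1,\ldots,e_L$ such that $e_i\in M_i$ for all $i\geq1$, and $e_j\notin M_i$ whenever $j>i$.
\end{lemma}

\begin{proof}
For a union $W$ of perfect matchings, let $\psi(W)$ be the sum of $|E(F)|-|V(F)|+2$ over its components $F$ with more than one edge. As $G$ is reduced, $\psi(G)\geq m/3$. By \Cref{lem:three,lem:segments}, $\psi(U_3)=\tO(a^{1200})=o(m)$.

Fix a perfect matching $M_0\subseteq U_3$ and start with $W=U_3$. While $W\neq E$, choose a perfect matching $M_i$ whose set $M_i\setminus W$ of \emph{new} edges is nonempty and inclusion-minimal. It is found by deleting edges outside $W$ for as long as some edge outside $W$ stays allowed. We may assume that $M_i\triangle M_0$ is a single cycle, by keeping only a cycle with a new edge. Let $e_i$ be a new edge, and add $M_i$ to $W$. It suffices to show that $\psi$ grows by at most $2$.

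Let $F$ be a component of $W$ that the cycle meets. Removing the edges of $F$ from the cycle leaves $k_F$ paths. Each has its ends in $F$, has its interior outside $F$, and starts and ends with a new edge. If $F$ is a single edge, then $k_F=1$. In general, replace each path by an edge between its ends. Then $M_i$ gives a perfect matching of the enlarged $F$ that uses all added edges. By \Cref{prop:ears}, some perfect matching uses only one or two of them. Extend it by $M_i$ on the corresponding paths and by $M_0$ elsewhere. The minimality of $M_i\setminus W$ now gives $k_F\leq2$.

There are $\sum_Fk_F$ new edges, and they merge these components into one. The merged component contributes $2+\sum_F(|E(F)|-|V(F)|+k_F)$ to $\psi$, and each term of the sum is at most the previous contribution of $F$.
\end{proof}

\section{Counting Rare Clusters}\label{sec:clusters}

This section contains the main structural argument. It is used only in the analysis.

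\begin{lemma}\label{lem:clusters}
Let $K_0=8(2000\gamma+4)$. There is a family $\cF$ of perfect matchings with $\mu(\cF)\geq1-\Oh(a^{-2})$ such that, conditioned on $M\in\cF$, the expected number of rare clusters of $M$ is at most $K_0+1$.
\end{lemma}

We first choose $\cF$ so that the nearly tight odd cuts are controlled by few equations. If there were many rare clusters, we could then shift weight onto a sparse random set $Q$ of rare edges while satisfying these equations. The result would stay in the perfect matching polytope, so some perfect matching would contain unexpectedly many edges of $Q$. This is impossible when there are only $m^\gamma$ matchings. Throughout, $\eta=a^{-100}$ and $\omega=a^{-300}$.

\paragraph{Signatures.}
A set $S\subseteq V$ \emph{flips} a piece $\pi$ if $|\beta_\pi\cap\delta(S)|$ is odd. The \emph{signature} of $S$ is $(X,\Phi)$, where $X=S\cap T$ and $\Phi$ is the set of flipped pieces. For a cluster $c$, define
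\[
\sigma_X(c)=\Big(|X\cap\partial c|+\sum_{\pi\in c}|X\cap\partial\beta_\pi|\Big)\bmod2,\qquad
\odd_{X,\Phi}(c)=\big(\sigma_X(c)+|\{\pi\in\Phi:\pi\in c\}|\big)\bmod2.
\]
The number $|c\cap\delta(S)|$ has the same parity as the number of vertices of $S$ covered by $c$. Applying this to $c$ and to the defaults of its pieces gives
\begin{equation}\label{eq:parity}
|c\cap\delta(S)|\equiv\odd_{X,\Phi}(c)\pmod2.
\end{equation}
Note that $\sigma_X(\beta_\pi)=0$, and that $\sigma_X(c)$ is linear in $X$ over $\mathbb F_2$.

\paragraph{Choosing the family.}
Two sets \emph{overlap} if they intersect and neither contains the other. We start with $\cF$ equal to the support of $\mu$, and with an empty family $\cL$ of odd vertex sets. We apply the following rules exhaustively, always conditioning on the current $\cF$.
\begin{enumerate}
\item Suppose that, for some $X\subseteq T$, the probability that $M$ has a cluster with $\sigma_X(c)=1$ is positive and at most $3a^{-8}$. Remove these matchings from $\cF$.
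\item Suppose that an odd set $S$ overlaps no member of $\cL$, has a signature different from all of theirs, flips at most two pieces and no quiet pair, and satisfies $\Ex|M\cap\delta(S)|\leq1+\eta$. Add $S$ to $\cL$, and remove the matchings with $|M\cap\delta(S)|>1$ from $\cF$.
\end{enumerate}
Rule~1 enlarges the subspace of those $X$ for which $\sigma_X$ vanishes on all clusters occurring in $\cF$. So it is applied at most $|T|\leq a^6$ times. The family $\cL$ is laminar, so it has at most $2|T|+1$ distinct intersections with $T$. Hence $|\cL|=\Oh(a^6\cdot a^{82})=\Oh(a^{88})$. Altogether, $\mu(\cF)\geq1-3a^{-2}-\Oh(a^{88}\eta)=1-\Oh(a^{-2})$.

Let $\lambda_c$ be the probability that $c$ is a cluster of $M$, conditioned on the final $\cF$. From now on we only consider clusters with $\lambda_c>0$. Let $x'=\sum_c\lambda_c\mathbf 1_c$ be the vector of conditional edge probabilities. Then $x'\leq2x$. Every default has $\lambda_{\beta_\pi}\geq0.49$, and the default of a quiet pair has $\lambda_{\beta_\pi}\geq1-2a^{-8}$.

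\paragraph{Reweighting.}
Suppose for a contradiction that the rare clusters have total weight more than $K_0+1$. Assign each of them to one of its rare edges, and let $\nu_f\leq x'_f\leq2a^{-400}$ be the weight assigned to $f$. Choose a set $F$ of edges with $\nu_f>0$ such that $K_0\leq\nu(F)\leq K_0+1$. Put $q_f=\nu_f/\omega<1$.

For $t\in\mathbb R^F$, we define new weights $\lambda^t$. For every $f\in F$ and every cluster $c$ assigned to $f$, add $t_f\lambda_c$ to the weight of $c$, and subtract the same amount from the weight of $\beta_\pi$ for each $\pi\in c$. Let $y^t=\sum_c\lambda^t_c\mathbf 1_c$, so that $y^0=x'$. By construction,
\begin{equation}\label{eq:cover}
\sum_{c\,:\,\pi\in c}\lambda^t_c=1\qquad\text{for every piece }\pi.
\end{equation}

\begin{lemma}\label{lem:reweight}
There are $t\in\mathbb R^F$ and $Q\subseteq F$ with the following properties.
\begin{itemize}
\item[(a)] $t_f\geq-\frac14$ for all $f\in F$, and $\sum_{f\in Q}\nu_f(1+t_f)\geq K_0/8-1$.
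\item[(b)] The quantities $y^t(\delta(v))$ for $v\in T$, $y^t(\delta(S))$ for $S\in\cL$, and $\sum_{f\in F}q_fy^t_f$ are the same as for $t=0$.
\item[(c)] The weights $\lambda^t_{\beta_\pi}$, and the sums $\sum_c\lambda^t_c\odd_{X,\Phi}(c)$ for all $X\subseteq T$ and $|\Phi|\leq2$, are within $\eta/2$ of their values for $t=0$.
\item[(d)] Every perfect matching $M$ of $G$ satisfies $|M\cap Q|-a\cdot q(M\cap F)\leq\log_a(10N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\langle t,h\rangle=\sum_{f\in F}\nu_ft_fh_f$. Every quantity in (b) and (c) has the form $\sum_c\lambda^t_cg(c)$. It differs from its value at $t=0$ by $\langle t,h\rangle$, where $h_f$ is the $\lambda$-weighted average of $g(c)-\sum_{\pi\in c}g(\beta_\pi)$ over the clusters assigned to $f$.

The vectors $h$ arising from (b) span a space $\cV$ of dimension $\Oh(a^{88})$. Those arising from (c) lie in $[-2,2]^F$, and there are at most $2^{|T|}m^{\Oh(1)}$ of them. We call the latter \emph{test vectors}. We also count as test vectors all vectors $(\operatorname{sign}(h_f-s))_{f\in F}$ with $h\in\cV$ and $s\in\mathbb R$, taking $\operatorname{sign}(0)=1$. They include the all-ones vector. They correspond to ways of splitting at most $m$ points by a hyperplane in dimension $\dim\cV$, so there are $m^{\Oh(a^{88})}$ of them.

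Put each $f\in F$ into $Q$ independently with probability $q_f$. Let $\xi_f$ be the indicator of this event, and set $\tau_f=(\xi_f/q_f-1)/8\geq-\frac18$. For a test vector $h$,
\[
\langle\tau,h\rangle=\frac\omega8\sum_{f\in F}(\xi_f-q_f)h_f
\]
is a sum of independent terms with mean zero and absolute value at most $\omega$, and its variance is $\Oh(\omega)$. By Bernstein's inequality, it exceeds $\eta/10$ in absolute value with probability $\exp(-\Omega(\eta^2/\omega))=\exp(-\Omega(a^{100}))$. So with probability $1-o(1)$,
\begin{equation}\label{eq:test}
|\langle\tau,h\rangle|\leq\eta/10\qquad\text{for all test vectors }h.
\end{equation}
For a fixed perfect matching $M$,
\[
\Ex\,a^{|M\cap Q|-a\cdot q(M\cap F)}=\prod_{f\in M\cap F}(1+(a-1)q_f)\,a^{-aq_f}\leq1.
\]
By Markov's inequality and a union bound over the $N$ matchings, (d) fails with probability at most $1/10$. Fix $Q$ satisfying both (d) and~\eqref{eq:test}.

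We now correct $\tau$ so that (b) holds exactly. Consider the linear program
\[
\text{minimise }\sum_{f\in F}\nu_f|u_f|\quad\text{subject to}\quad u_f\leq\tau_f+\tfrac14\ \ (f\in F),\qquad\langle\tau-u,h\rangle=0\ \ (h\in\cV).
\]
It is feasible, as $u=\tau$ shows. By duality, there is $h\in\cV$ for which the optimum equals
\[
\sum_{f\in F}\nu_f\min_{z\leq\tau_f+1/4}\big(|z|+h_f(\tau_f-z)\big).
\]
This is finite, so $h_f\geq-1$ for all $f$. Taking $z=0$ when $h_f\leq1$, and $z=\tau_f+\frac14$ when $h_f>1$, shows that each minimum is at most $\tau_f\min(h_f,1)$. The vector $(\min(h_f,1))_f$ is the average of the test vectors $(\operatorname{sign}(h_f-s))_f$ over $s\in[-1,1]$. By~\eqref{eq:test}, the optimum is at most $\eta/10$.

Let $t=\tau-u$ for an optimal $u$. Then $t_f\geq-\frac14$, and (b) holds. Every test vector has $|\langle t,h\rangle|\leq3\eta/10$, which gives (c). Finally, $\nu_f(1+\tau_f)\geq\omega/8$ for $f\in Q$, and~\eqref{eq:test} for the all-ones vector gives $\omega|Q|/8\geq K_0/8-\eta/10$. The correction loses at most another $\eta/10$, which proves (a).
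\end{proof}

\begin{lemma}\label{lem:inside}
The vector $y=y^t$ is a convex combination of perfect matchings.
\end{lemma}

\begin{proof}
We verify the conditions of \Cref{prop:polytope}. By (a) and (c), $\lambda^t\geq\frac34\lambda$, and hence $y\geq\frac34x'\geq0$. The degree conditions follow from (b) on $T$, and from~\eqref{eq:cover} elsewhere. By (b), also $y(\delta(S'))=1$ for every $S'\in\cL$.

Suppose that $y(\delta(S))<1$ for an odd set $S$, and choose $S$ to overlap as few members of $\cL$ as possible. We first uncross in the standard way (cf.~\cite{Jain01}). Assume that $S$ overlaps some $S'\in\cL$. Either $S\cap S'$ and $S\cup S'$ are both odd, or $S\setminus S'$ and $S'\setminus S$ are. The cuts of these two sets have total value at most $y(\delta(S))+y(\delta(S'))<2$, so one of them is violated. As $\cL$ is laminar, this set overlaps only members of $\cL$ that $S$ overlaps, and it does not overlap $S'$. This contradicts the choice of $S$. So $S$ overlaps no member of $\cL$.

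Let $(X,\Phi)$ be the signature of $S$. We have $x'(\delta(S))\leq\frac43y(\delta(S))<\frac43$. Every flipped piece contributes at least $0.49$ to $x'(\delta(S))$, so $|\Phi|\leq2$. There are three cases.

\emph{Case 1: $x'(\delta(S))>1+\eta$.} Let $P=\sum_c\lambda_c\odd_{X,\Phi}(c)$. Every perfect matching has an odd number of edges in $\delta(S)$, so $P\geq1$. By~\eqref{eq:parity}, $|c\cap\delta(S)|$ is the sum of $\odd_{X,\Phi}(c)$ and a nonnegative remainder. We use (c) for the first part and $\lambda^t\geq\frac34\lambda$ for the remainder:
\[
y(\delta(S))\geq P-\tfrac\eta2+\tfrac34\big(x'(\delta(S))-P\big)\geq\tfrac14-\tfrac\eta2+\tfrac34(1+\eta)>1.
\]

\emph{Case 2: $x'(\delta(S))\leq1+\eta$, and $S$ flips no quiet pair.} Rule~2 does not apply, so some $S'\in\cL$ has the same signature as $S$. Every cluster has at most one edge in $\delta(S')$. By~\eqref{eq:parity}, $|c\cap\delta(S')|=\odd_{X,\Phi}(c)\leq|c\cap\delta(S)|$. Therefore $y(\delta(S))\geq y(\delta(S'))=1$.

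\emph{Case 3: $x'(\delta(S))\leq1+\eta$, and $S$ flips a quiet pair $\pi$.} This pair contributes at least $1-2a^{-8}$ to $x'(\delta(S))$, so $\Phi=\{\pi\}$. A matching that has a cluster with $\sigma_X(c)=1$ either avoids the edge of $\pi$, or has at least two edges in $\delta(S)$. The probability of this is at most $2a^{-8}+\eta\leq3a^{-8}$. Rule~1 does not apply, so $\sigma_X$ vanishes on all clusters. By~\eqref{eq:parity}, every cluster covering $\pi$ has an edge in $\delta(S)$, and~\eqref{eq:cover} gives $y(\delta(S))\geq1$.

Each case contradicts $y(\delta(S))<1$.
\end{proof}

\begin{proof}[Proof of \Cref{lem:clusters}]
By \Cref{lem:inside}, the inequality in (d) also holds for $y$:
\[
y(Q)-a\sum_{f\in F}q_fy_f\leq\log_a(10N)\leq2000\gamma+1.
\]
On the other hand, $y_f\geq\nu_f(1+t_f)$ for $f\in F$, so $y(Q)\geq K_0/8-1$ by (a). By (b),
\[
a\sum_{f\in F}q_fy_f=a\sum_{f\in F}q_fx'_f\leq a\cdot\frac{K_0+1}\omega\cdot2a^{-400}\leq1.
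\]
Thus $K_0/8-2\leq2000\gamma+1$, contrary to the choice of $K_0$.
\end{proof}

\section{Finding a Pivot}\label{sec:find}

We can now prove the remaining lemma.

\thinlem*

The pivot is one of the edges $e_i$ from \Cref{lem:candidates}, and $D$ is built in three steps. As $\Pr[M\cap D\neq\emptyset]\leq x(D)$, the first inequality follows if we keep $x(D)=\tO(1/a)\leq a^{-1/2}$.

\paragraph{First step.}
This step comes within a factor $\tO(a)$ of the required bound. For a perfect matching $M$ and a vertex $v$ with $M(v)\neq M_0(v)$, let
\[
\cost_M(v)=1-x_{M(v)}-x_{M_0(v)}.
\]
This is the probability that a matching drawn from $\mu$ uses a third edge at $v$. By \Cref{lem:three}, $\sum_v\cost_M(v)=\Oh(\log m)$ for every $M$.

For each $i\geq1$ we define a set $D_i$. Let $v_1,v_2,\ldots$ be the vertices of the cycle of $M_i\triangle M_0$ through $e_i$, listed from one end of $e_i$ to the other, so that $v_1v_2\in M_0$. For every $k$ with $\sum_{l<2k}\cost_{M_i}(v_l)\leq1/a$, put into $D_i$ all edges at $v_{2k}$ other than $M_0(v_{2k})$ and $M_i(v_{2k})$. Do the same from the other end of $e_i$. Let $\cA_i$ be the family of perfect matchings that contain $e_i$ and avoid $D_i$. Then $M_i\in\cA_i$.

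\begin{lemma}\label{lem:windows}
We have $x(D_i)=\Oh(1/a)$, and every perfect matching lies in $\tO(a)$ of the families $\cA_i$.
\end{lemma}

\begin{proof}
The edges taken at $v_{2k}$ have total value $\cost_{M_i}(v_{2k})$. In one direction, these values sum to at most $1/a$ over all $k$ but the last. Let $z_k=1-x_{M_0(v_{2k})}$. Then $z_1=\cost_{M_i}(v_1)+x_{e_i}$ and $z_k\leq\cost_{M_i}(v_{2k-1})+z_{k-1}$. So the last value is at most $z_k\leq1/a+x_{e_i}$.

Now fix $M$, and mark the edges $e_i$ with $M\in\cA_i$. They lie on the $\Oh(\log m)$ cycles of $M\triangle M_0$. Let $e_i$ and $e_j$, with $i<j$, be consecutive marked edges on one cycle. Let $v_1,\ldots,v_{2k}$ be a path of the cycle between them, from an end of $e_i$ to an end of $e_j$. Suppose that its total $\cost_M$ is at most $1/a$.

If $M$ and $M_i$ agree at $v_1,\ldots,v_{2l-1}$, then their costs agree there too. So $D_i$ contains all edges at $v_{2l}$ except those of $M_0$ and $M_i$, and the two matchings also agree at $v_{2l}$. By induction they agree on the whole path. This gives $e_j\in M_i$, contradicting \Cref{lem:candidates}. Hence the disjoint paths between consecutive marked edges each cost more than $1/a$, and there are $\Oh(a\log m)$ marked edges.
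\end{proof}

Let $\cB_i\subseteq\cA_i$ consist of the matchings whose cluster containing $e_i$ contains no $e_j$ with $j>i$. Such a cluster is rare, and it determines $i$. By \Cref{lem:clusters,lem:windows},
\[
\sum_i\mu(\cA_i)=\tO(a)\qquad\text{and}\qquad\sum_i\mu(\cB_i)\leq K_0+1+\Oh(a^{-2})\cdot\tO(a)\leq K_0+2.
\]
There are at least $m/7$ indices. By Markov's inequality, one of them satisfies both $\mu(\cA_i)\leq a^2/m$ and $\mu(\cB_i)\leq K/m$, where $K=21(K_0+2)$. Fix this $i$, and set $e=e_i$ and $D=D_i$.

\paragraph{Second step.}
Consider the clusters $c$ that contain $e$ and some $e_j$ with $j>i$, and for which the matchings of $\cA_i$ having $c$ as a cluster have total probability at least $1/m$. There are at most $a^2$ of them. For each, we add one such $e_j$ to $D$. This increases $x(D)$ by at most $a^{-398}$, and $M_i$ still avoids $D$.

\paragraph{Third step.}
Let $\cA$ denote the matchings in the support of $\mu$ that contain $e$ and avoid the current $D$. While $\mu(\cA)>1/m$, we apply the following rules for as long as possible.
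\begin{itemize}
\item[(H)] Suppose that $v$ is an end of a heavy edge that no member of $\cA$ uses, and that the members of $\cA$ do not all agree at $v$. Among the edges they use at $v$, keep the least likely one and add the others to $D$.
\item[(S)] Suppose that every member of $\cA$ uses a stray edge of some segment or run $\pi$, but they do not all use the same set of stray edges of $\pi$. Take a member for which this set is inclusion-minimal, and add all other stray edges of $\pi$ to $D$.
\end{itemize}
Both rules keep $\cA$ nonempty, so $e$ stays allowed in $G-D$.

Rule~(H) costs at most $1/a$ and at least halves $\mu(\cA)$, so it is applied $\Oh(\log m)$ times. Rule~(S) is applied at most once to each piece, and a matching that survives to the end uses a stray edge of every such piece. By \Cref{lem:segments}, it is therefore applied to $\tO(a^2)$ segments at a cost of $a^{-3}$ each, and to $\tO(a^{16})$ runs at a cost of $a^{-24}$ each. Hence $x(D)=\tO(1/a)$ at the end.

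\begin{lemma}\label{lem:fixed}
If neither rule applies, then $e$ lies in the same cluster in all members of $\cA$.
\end{lemma}

\begin{proof}
Call an edge \emph{fixed} if it lies in all members of $\cA$. Let a piece $\pi$ be incident to a fixed edge $f$ that either equals $e$ or joins $\pi$ to another piece. It suffices to show that the members of $\cA$ agree at all vertices of $\pi$, as the lemma then follows by exploring the cluster from $e$.

Suppose first that some fixed edge is stray for $\pi$. This includes the case of a segment, because then $f\notin U_1$. As (S) does not apply, all members use the same nonempty set of stray edges of $\pi$. Every other vertex of $\pi$ uses one of its two edges that are not stray. These choices are determined one after another as we move along the path, away from a vertex covered by a stray edge.

Otherwise $\pi$ is a pair or a run. The edge $f$ is not heavy, so no member uses the heavy edge at its end in $\pi$. As (H) does not apply, the edge at the other end of this heavy edge is fixed too. This settles the case of a pair. In a run, neither of these two fixed edges is stray, so they follow the path. The same argument then passes to the neighbouring heavy edges in both directions.
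\end{proof}

If $\mu(\cA)\leq1/m$ at the end, we are done. Otherwise, let $c$ be the common cluster given by \Cref{lem:fixed}. It contains no $e_j$ with $j>i$, since the second step would have deleted one of its edges. So $\cA\subseteq\cB_i$, and $\mu(\cA)\leq K/m$.

When $\mu$ is given by a list, all probabilities used in \Cref{sec:thin} and in this section are computed by scanning it. The remaining work consists of greedy choices and polynomially many perfect matching computations. The family $\cF$ is not needed, and no exponent depends on $\gamma$. This proves \Cref{lem:thin}. Together with \Cref{sec:details,sec:pivot}, it establishes the main result.

\mainthm*

\begin{thebibliography}{99}
\small

\bibitem{Babenko06} M.~A. Babenko. Acyclic bidirected and skew-symmetric graphs: algorithms and structure. In \emph{CSR}, 2006. arXiv:math/0607547.

\bibitem{Edmonds65} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards}, 69B, 1965.

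\bibitem{EKKKN11} L.~Esperet, F.~Kardo\v{s}, A.~D. King, D.~Kr\'al', and S.~Norine. Exponentially many perfect matchings in cubic graphs. \emph{Adv. Math.}, 227, 2011.

\bibitem{Fink25} J.~Fink. Constant time enumeration of perfect bipartite matchings. arXiv:2509.16135, 2025.

\bibitem{FM94} K.~Fukuda and T.~Matsui. Finding all the perfect matchings in bipartite graphs. \emph{Appl. Math. Lett.}, 7, 1994.

\bibitem{GKT01} H.~N. Gabow, H.~Kaplan, and R.~E. Tarjan. Unique maximum matching algorithms. \emph{J. Algorithms}, 40, 2001.

\bibitem{GT85} H.~N. Gabow and R.~E. Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{J. Comput. Syst. Sci.}, 30, 1985.

\bibitem{GK26} P.~Gawrychowski and M.~Knapik. Enumerating all directed spanning trees in optimal time. arXiv:2603.11763, 2026.

\bibitem{GG81} C.~D. Godsil and I.~Gutman. On the matching polynomial of a graph. In \emph{Algebraic Methods in Graph Theory}. North-Holland, 1981.

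\bibitem{IRT78} A.~Itai, M.~Rodeh, and S.~L. Tanimoto. Some matching problems for bipartite graphs. \emph{J. ACM}, 25, 1978.

\bibitem{Jain01} K.~Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica}, 21, 2001.

\bibitem{JVV86} M.~R. Jerrum, L.~G. Valiant, and V.~V. Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theor. Comput. Sci.}, 43, 1986.

\bibitem{KT17} D.~Kane and T.~Tao. A bound on partitioning clusters. \emph{Electron. J. Combin.}, 24, 2017. arXiv:1702.00912.

\bibitem{KKLLL93} N.~Karmarkar, R.~Karp, R.~Lipton, L.~Lov\'asz, and M.~Luby. A Monte-Carlo algorithm for estimating the permanent. \emph{SIAM J. Comput.}, 22, 1993.

\bibitem{KLLS26} N.~Kothari, O.~Lee, C.~L. Lucchesi, and C.~Nunes da Silva. Cubic graphs, $S$-minors and conformal minors. arXiv:2606.04173, 2026.

\bibitem{LM26} C.~Liu and B.~Meng. A simplified proof of the FPRAS for counting perfect matchings. arXiv:2610.26803, 2026.

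\bibitem{LP86} L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. North-Holland, 1986.

\bibitem{OpenAI26} OpenAI. A fully polynomial randomized approximation scheme for perfect matchings in general graphs. Preprint, 2026.

\bibitem{Szigeti98} Z.~Szigeti. The two ear theorem on matching-covered graphs. \emph{J. Combin. Theory Ser. B}, 74, 1998.

\bibitem{Uno97} T.~Uno. Algorithms for enumerating all perfect, maximum and maximal matchings in bipartite graphs. In \emph{ISAAC}, 1997.

\bibitem{Uno01} T.~Uno. A fast algorithm for enumerating bipartite perfect matchings. In \emph{ISAAC}, 2001.

\bibitem{Uno15} T.~Uno. Constant time enumeration by amortization. In \emph{WADS}, 2015.

\end{thebibliography}

\end{document}
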